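\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumitem,hyperref}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}[assumption]{Definition}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{corollary}[assumption]{Corollary}
\newtheorem{lemma}[assumption]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[assumption]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Jcal}{\mathcal{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Law}{Law}
\numberwithin{equation}{section}

\begin{document}
\title{A Brenier theorem for stochastic volatility models\\ with a continuum of marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
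\maketitle

\begin{abstract}
Stretched Brownian motion is the martingale with two prescribed marginals that is closest to a Brownian motion. It is unique, and it is a function of its initial value and of that Brownian motion. We prove a theorem of this type when marginals are prescribed at all times and the reference is a stochastic volatility model, which need not be Markovian. For regular marginals, and within an arbitrarily wide volatility band, the closest calibrated martingale exists, is pathwise unique, and is adapted to its initial value and the noise of the reference. This holds on the line and, for a diffuse initial law, in every dimension and for any set of maturities and baskets. The solution is stable under approximation of the data, and on the line it satisfies a sharp quadratic growth estimate. The proof uses neither duality nor dynamic programming.
\end{abstract}

\section{Introduction}
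In his solution of the Skorokhod embedding problem, Bass \cite{Ba83} obtained a martingale with a given terminal law by conditioning a monotone function of Brownian motion. Backhoff-Veraguas, Beiglb\"ock, Huesmann and K\"allblad \cite{BaBeHuKa20} found the variational problem behind this construction: among the martingales with two prescribed marginals, exactly one is closest to Brownian motion. As in Brenier's theorem, the optimal coupling is given by a map. The structure of this map is studied in \cite{BaBeScTs23,BeHaPa26}.

Much recent work aims at replacing Brownian motion by a more realistic reference. Tschiderer \cite{Ts24} introduced $q$-Bass martingales, for which the reference increment has a general law $q$. Acciaio and Marini proved their existence on the line, first for a finitely supported initial law \cite{AcMa26a} and then for all irreducible pairs \cite{AcMa26b}. The second paper also identifies their continuous-time version with the adapted Wasserstein projection of an additive process. Marini \cite{Ma26} allows the law of the increment to depend on the starting point, and describes a related construction of Beiglb\"ock, Hasenbichler and Pammer.

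These results concern two marginals, and the reference enters through the law of one increment. In calibration, one is given a whole surface of marginals and a reference whose volatility is random and persistent. The problem then no longer splits into two-marginal problems, because the dependence between price and volatility created before one maturity affects the cost after it. With a continuum of maturities there is, moreover, no free time interval on which Brenier's theorem could be applied. In this paper we show that the closest martingale is nevertheless unique and given by a map.

\paragraph{The projection problem.}
Fix $T>0$ and let $U=(W,B)$ denote a Brownian motion in $\RR^m\times\RR^d$. By a \emph{$W$-process} we mean a continuous process given by a fixed non-anticipative Borel functional of $W$. The \emph{reference model} is the $\RR^d$-valued martingale
\[
N_t=\int_0^t\bar\zeta_u\,dW_u+\int_0^t\bar\sigma_u\,dB_u ,
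\]
where $\bar\Sigma=(\bar\zeta,\bar\sigma)$ is a matrix-valued $W$-process. A basic example is $dN=\sqrt V(\varrho\,dW+\sqrt{1-\varrho^2}\,dB)$ with $|\varrho|<1$, where $V$ is a Heston variance satisfying the Feller condition or a rough Bergomi variance.

The market is described by the marginals $\mu_t=\Law(S_t)$ of a martingale $S$ and by an arbitrary set $\Ccal\subseteq[0,T]\times\RR^d$. A pair $(t,\xi)$ belongs to $\Ccal$ when options on the basket $\xi$ are quoted at maturity $t$. We also fix two $W$-processes $0\le\lambda\le\Lambda$, called the \emph{band}.

\begin{definition}[Calibrated model]\label{def:model}
A \emph{model} is a continuous $\RR^d$-valued martingale $M$ with $M_0\sim\mu_0$, defined on some filtered probability space on which $U$ is a Brownian motion, such that $d\langle M\rangle_t=a_t\,dt$ and $d\langle M,U\rangle_t=\Sigma_t\,dt$, where $\Sigma=(\zeta,\sigma)$ and
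\begin{equation}\label{eq:band}
\lambda_tI\le a_t-\zeta_t\zeta_t^\top,\qquad a_t\le\Lambda_tI,\qquad dt\otimes\PP\text{-a.e.}
\end{equation}
It is \emph{calibrated} if $\xi\cdot M_t$ has the law of $\xi\cdot S_t$ for every $(t,\xi)\in\Ccal$.
\end{definition}

For $\Ccal=[0,T]\times\RR^d$, calibration means that $M_t\sim\mu_t$ for all $t$. Another relevant choice prescribes the surfaces of the $d$ assets and of an index. The filtration may be larger than that of $(M_0,U)$, so a model is free to use extra randomness. We write $o_t:=a_t-\Sigma_t\Sigma_t^\top\ge0$ for the covariance of the part of $M$ orthogonal to $U$.

\begin{definition}[Projection]
A \emph{projection} of $N$ is a calibrated model which minimizes
\[
\Jcal(M):=\EE|M_T-M_0-N_T|^2=\EE\int_0^T\big(|\Sigma_t-\bar\Sigma_t|^2+\tr o_t\big)\,dt .
\]
We denote by $\Jcal^*$ the infimum of $\Jcal$ over all calibrated models.
\end{definition}

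This is the quadratic adapted Wasserstein cost of \cite{BaBaBeEd20}, the reference being equipped with the filtration of $U$. For $N=B$, $\Ccal=\{T\}\times\RR^d$ and no band, it is the problem of \cite{BaBeHuKa20}.

\subsection{Main contributions}
The following conditions are in force throughout the paper. The three theorems below are proved in Section~\ref{sec:existence}.

\begin{assumption}[Regularity of the data]\label{ass:main}\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Almost surely $\bar\sigma_t$ is invertible for all $t$, and $\EE\int_0^T|\bar\Sigma_t|^2dt<\infty$.
\item\label{A2} The martingale $S$ is continuous, $S_0\in L^2$, and $d\langle S\rangle_t=A(t,S_t)\,dt$ for a Borel function $A$ with $\alpha_-I\le A\le\alpha_+I$, where $\alpha_->0$.
\item\label{A3} For $t\in(0,T]$, the law $\mu_t$ has a density $\rho_t=e^{-\varphi_t}$, and $\varphi_t$ and $A(t,\cdot)$ are of class $C^2$. There are $\tau\ge0$ and $C_0\ge1$ such that, with $r_t:=t+\tau$,
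\[
r_t\big(|\nabla\varphi|^2+|\nabla^2\varphi|+|\nabla A|^2+|\nabla^2A|\big)+|x\cdot\nabla A|^2\le C_0\big(C_0+x\cdot\nabla\varphi\big)
\quad\text{on }(0,T]\times\RR^d .
\]
\item\label{A4} The band is wide: $\lambda_t\le\kappa:=\alpha_-/\big(4\sqrt d\,(1+2\alpha_+)C_0\big)$ and $\Lambda_t\ge2\alpha_+$. Moreover, $\EE\int_0^T\Lambda_t\,dt<\infty$.
\item\label{A5} If $d\ge2$, then $\tau>0$, $\mu_0$ has a bounded density, and almost surely $\lambda_t>0$ for all $t$.
\end{enumerate}
\end{assumption}

No Markov property, smallness, or modulus of continuity is required of the reference volatility. Condition \ref{A3} covers standard families of surfaces.

\begin{proposition}\label{prop:examples}
Conditions \ref{A2} and \ref{A3} hold in the following cases.
\begin{enumerate}[label=(\roman*)]
\item With $\tau=1$: $\mu_t=\sum_{i=1}^k\pi_i\,\mathcal N\big(m_i,\Gamma_i+\int_0^tA_i(u)du\big)$, where $\Gamma_i>0$ and $\alpha_-I\le A_i\le\alpha_+I$.
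\item With $\tau=0$: $d=1$, $S_0=0$ and $A=\varsigma^2$, where the local volatility $\varsigma\in C_b^\infty([0,T]\times\RR)$ satisfies $\inf\varsigma>0$ and does not depend on $t$ for large $|x|$.
\end{enumerate}
\end{proposition}
See Appendix~\ref{app} for the proof. We can now state the main result.

\begin{theorem}[Existence and uniqueness of the projection]\label{thm:main}
A projection exists, and there is a Borel map $\Psi$ such that every projection satisfies
\[
M=\Psi(M_0,U)\qquad\text{a.s.}
\]
The process $M$ is adapted to the augmented filtration of $(M_0,U)$, and
\begin{equation}\label{eq:feedback}
dM_t=\Sigma^*(t,M_t,W_{[0,t]})\,dU_t
\end{equation}
for a Borel function $\Sigma^*$. Conversely, $\Psi(M_0,U)$ is a projection on every filtered probability space that carries a Brownian motion $U$ and an initial value $M_0\sim\mu_0$.
\end{theorem}

On the line the projection is monotone in its starting point, as Bass martingales are, and uniqueness holds in a quantitative form.

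\begin{theorem}[Monotonicity and quadratic growth for $d=1$]\label{thm:line}
Let $d=1$.
\begin{enumerate}[label=(\roman*)]
\item If $M,M'$ are projections on the same filtered space and with the same $U$, then $M\le M'$ a.s.\ on $\{M_0\le M_0'\}$.
\item Suppose that $\Lambda$ and $1/|\bar\sigma|$ are bounded. There is a constant $C$, independent of $\Ccal$, such that every calibrated model $M$ satisfies
\[
\EE\big|M_T-\Psi_T(M_0,U)\big|\le C\big(\Jcal(M)-\Jcal^*\big)^{\beta},\qquad
\beta=\begin{cases}1/2,&\tau>0,\\1/4,&\tau=0.\end{cases}
\]
\end{enumerate}
\end{theorem}

The last result shows in particular that projections for finitely many maturities converge to the projection for the whole surface.

\begin{theorem}[Stability]\label{thm:stability}
Let $\Ccal_1\subseteq\Ccal_2\subseteq\dots\subseteq\Ccal$ have dense union in $\Ccal$, and let $N^k$ be references satisfying \ref{A1} with $N^k_T\to N_T$ in $L^2$. If $\Psi^k$ is the map associated with $(N^k,\Ccal_k)$, then
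\[
\EE\sup_{t\le T}\big|\Psi^k_t(M_0,U)-\Psi_t(M_0,U)\big|^2\longrightarrow0 .
\]
\end{theorem}

\begin{remark}[On the hypotheses]
Some regularity of the surface is necessary. Let $d=1$, $N=B$, $\Ccal=[0,T]\times\RR$ and $A=\varsigma(x)^2$. By It\^o's formula, calibrated models satisfy $\EE[a_t\mid M_t]=\varsigma(M_t)^2$ for a.e.\ $t$. Since $\sigma_t\le\sqrt{a_t}$, Jensen's inequality shows that the projections are the solutions of $dM=\varsigma(M)\,dB$. Barlow \cite{Bar82} constructed continuous $\varsigma$, bounded away from $0$ and $\infty$, for which this equation has no strong solution. Thus Theorem~\ref{thm:main} fails without \ref{A3}.

The exponent $1/2$ in Theorem~\ref{thm:line} cannot be increased. To see this, take $m=1$, $N=B$, $\lambda=0$, $\mu_t=\mathcal N(0,1+t)$ and $M=M_0+B\cos\vartheta+W\sin\vartheta$ with $\vartheta\to0$.
\end{remark}

\paragraph{Why a volatility band?}
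Bounds on the volatility are customary in variational calibration; see \cite{AvFrHoSa97,ChCrLoRu26}. Here they may be random and arbitrarily wide, and $\lambda=0$ is allowed on the line. In particular, the band can always be chosen to contain the reference, so that a reference which is already calibrated is its own projection. The upper bound is used in an essential way, and we do not treat $\Lambda=\infty$. We also leave open the case of a deterministic initial value when $d\ge2$, and that of references whose volatility depends on $B$, such as geometric ones.

\paragraph{Related work and method.}
Calibration by semimartingale transport was developed in \cite{AvFrHoSa97,TaTo13,GuLoWa22}. The closest uniqueness theorem known to us is due to Chassagneux, Cr\'epey, Loeper and Ruelland \cite{ChCrLoRu26}. It concerns finitely many option prices and a Markovian running cost, and it rests on dual attainment and regularity for Hamilton--Jacobi--Bellman equations. For a continuum of marginals and a different class of costs, an optimal martingale with jumps is constructed in \cite{HeTaTo16}. Calibration through a leverage function is a different problem; an information-theoretic approach to its well-posedness is given in \cite{MI26}.

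We add noise of size $\varepsilon$ to a nearly optimal model and show that calibration can be restored at cost $O(\varepsilon^2)$. On the other hand, the noise lowers the cost by an amount that controls the oscillation of $\Sigma$ at scale $\varepsilon$. Optimality therefore forces $\Sigma$ to be regular in space. This is in the spirit of the translation arguments of \cite{Br99,PrSa16}. From this estimate we obtain pathwise uniqueness by the method of Yamada and Watanabe \cite{YaWa71} when $d=1$. When $d\ge2$ we combine an entropy estimate with the maximal function method of \cite{CrDe08,ChJa18}.

\paragraph{Notations.}
For matrices, $P:Q=\tr(P^\top Q)$, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. Derivatives act on the space variable, and the divergence of a matrix is taken column by column. We write $W_{[0,t]}$ for the path stopped at $t$, and $\gamma_s$ for the density of $\mathcal N(0,sI)$. The letter $G$ denotes a standard Gaussian vector in $\RR^d$ independent of everything else. For a random variable known at time $t$, conditioning on $W$ is the same as conditioning on $W_{[0,t]}$. Filtrations satisfy the usual conditions.

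\section{The Ornstein--Uhlenbeck perturbation}\label{sec:perturbation}
Let $Z$ be an independent Brownian motion in $\RR^d$ with $Z_0\sim\mathcal N(0,\tau I)$, so that $Z_t\sim\mathcal N(0,r_tI)$. For $h>0$ and a martingale $M$, we set
\begin{equation}\label{eq:OU}
M^h:=e^{-h}(M+\varepsilon Z),\qquad \varepsilon^2:=\kappa(e^{2h}-1).
\end{equation}
This is again a martingale, with covariance $e^{-2h}a_t+(1-e^{-2h})\kappa I$. The contraction offsets the effect of the noise on the tails. As a result, the original marginals can be recovered by mixing with a second martingale, taken with probability $O(h)$.

\begin{lemma}[Restoring the marginals]\label{lem:restore}
There is a constant $L$ with the following property. For every $h>0$ there is a continuous martingale $R$ with $\kappa I\le d\langle R\rangle_t/dt\le2\alpha_+I$ and
\[
\mu_t=e^{-Lh}\Law(S^h_t)+(1-e^{-Lh})\Law(R_t),\qquad t\in[0,T].
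\]
\end{lemma}

\begin{proof}
Fix $t\in(0,T]$, drop it from the notation, and put $Pu(y):=e^{dh}\,\EE\,u(e^hy+\varepsilon\sqrt r\,G)$. Then $\EE[f(S_t^h)g(S_t)]=\int f\,P(g\rho)\,dy$ for bounded Borel $f,g$.

\smallskip\noindent\emph{Step 1.}
Let $\xi$ be a unit vector, and let $\psi$ be one of the functions $\xi^\top A\xi-\kappa$ and $2\alpha_+-\xi^\top A\xi$. In both cases $\alpha_-/2\le\psi\le2\alpha_+$. We claim that
\begin{equation}\label{eq:super}
P(\psi\rho)\le e^{L_0h}\psi\rho,\qquad L_0:=d+C_0+2C_0/\alpha_-^2 .
\end{equation}
Set $u=\psi\rho$ and $\Theta=C_0+x\cdot\nabla\varphi\ge0$. By \ref{A3} and the choice of $\kappa$,
\begin{align*}
\frac{\kappa r\tr\nabla^2u}{\rho}
&=\kappa r\big(\tr\nabla^2\psi-2\nabla\psi\cdot\nabla\varphi+\psi|\nabla\varphi|^2-\psi\tr\nabla^2\varphi\big)
\le\kappa\sqrt d\,(1+2\alpha_+)C_0\Theta=\frac{\alpha_-}4\Theta,\\
\frac{\dv(xu)}{\rho}
&=(d+C_0)\psi+x\cdot\nabla\psi-\psi\Theta
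\le(d+C_0)\psi+\sqrt{C_0\Theta}-\frac{\alpha_-}2\Theta .
\end{align*}
Since $\sqrt{C_0\Theta}\le\alpha_-\Theta/4+C_0/\alpha_-$, we get $\kappa r\tr\nabla^2u+\dv(xu)\le L_0u$. Let $(Y_v)_{v\ge0}$ be the diffusion with generator $\kappa r\tr\nabla^2+x\cdot\nabla$ started at $y$. Then $e^{(d-L_0)v}u(Y_v)$ is a non-negative local supermartingale, and $Y_h\sim\mathcal N(e^hy,\varepsilon^2rI)$. This proves \eqref{eq:super}.

\smallskip\noindent\emph{Step 2.}
Let $L:=L_0+8\alpha_+/\alpha_-$ and
\[
p:=\rho-e^{-Lh}P\rho,\qquad
Q:=A\rho-e^{-Lh}\big(e^{-2h}P(A\rho)+(1-e^{-2h})\kappa\,(P\rho)\,I\big).
\]
With the first choice of $\psi$, \eqref{eq:super} gives
\[
\xi^\top Q\xi-\kappa p=\psi\rho-e^{-(L+2)h}P(\psi\rho)\ge0 .
\]
With the second choice, using $P\rho\le(2/\alpha_-)P(\psi\rho)$,
\begin{align*}
2\alpha_+p-\xi^\top Q\xi
&=\psi\rho-e^{-Lh}\big(e^{-2h}P(\psi\rho)+(1-e^{-2h})(2\alpha_+-\kappa)P\rho\big)\\
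&\ge\psi\rho-e^{-Lh}(1+8h\alpha_+/\alpha_-)P(\psi\rho)\ge0 .
\end{align*}
Hence $\kappa pI\le Q\le2\alpha_+pI$, and in particular $p\ge0$.

It follows that $\nu_t:=(\mu_t-e^{-Lh}\Law(S^h_t))/(1-e^{-Lh})$ is a probability measure for $t>0$, and by weak continuity also for $t=0$. It\^o's formula for $S$ and $S^h$ shows that $(\nu_t)$ solves the Fokker--Planck equation with zero drift and covariance $Q/p$, defined as $\kappa I$ where $p=0$. Theorem~\ref{thm:superposition} provides $R$.
\end{proof}

\subsection{Regularity of nearly optimal models}
For a model $M$, an integrable adapted process $H$ and $s>0$, we define
\begin{equation}\label{eq:regression}
p^s_t(y):=\EE[\gamma_s(y-M_t)\mid W],\qquad
\widetilde H^s_t(y):=\frac{\EE[H_t\,\gamma_s(y-M_t)\mid W]}{p^s_t(y)} .
\end{equation}
Thus $p_t^s$ is the conditional density of $M_t+\sqrt sG$ given $W$, and $\widetilde H^s_t(M_t+\sqrt sG)=\EE[H_t\mid M_t+\sqrt sG,W]$. We measure the oscillation of the volatility by
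\[
V_t(s):=\EE\big[\,|\Sigma_t-\widetilde\Sigma^s_t(M_t+\sqrt sG)|^2\,\big|\,W\big].
\]
This quantity is non-decreasing in $s$, since adding independent noise to an observation cannot reduce the mean square error. Finally, we introduce the strictly positive $W$-process
\[
w_t:=\big(\sqrt{\Lambda_t}\,\|\bar\sigma_t\|\,\|\bar\sigma_t^{-1}\|^2\big)^{-1}.
\]

\begin{proposition}[Main estimate]\label{prop:main}
There is a constant $C_1$, independent of $\Ccal$, such that for every calibrated model $M$ and every $\varepsilon>0$,
\begin{equation}\label{eq:main}
\Dcal:=\EE\int_0^Tw_t\big(V_t(\varepsilon^2r_t)+\tr o_t\big)\,dt\le\Jcal(M)-\Jcal^*+C_1\varepsilon^2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $h$ according to \eqref{eq:OU} and let $X=M^h$. In this proof a tilde denotes conditional expectation given $(X_t,W_{[0,t]})$. The matrix $D_t:=\widetilde a_t-\widetilde\Sigma_t\widetilde\Sigma_t^\top$ is positive semidefinite, and $\Dcal=\EE\int_0^Tw_t\tr D_t\,dt$.

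\smallskip\noindent\emph{Step 1: a new martingale.}
Let $(\widehat X,\widehat W)$ be the martingale that mimics $(X,W)$ in the sense of Theorem~\ref{thm:mimic}. By L\'evy's theorem, $\widehat W$ is a Brownian motion. The pairs $(\widehat X_t,\widehat W_{[0,t]})$ and $(X_t,W_{[0,t]})$ have the same law, and we use the same symbol for a given function evaluated at either of them. With this convention, $d\langle\widehat X\rangle=\widehat a\,dt$ and $d\langle\widehat X,\widehat W\rangle=\widehat\zeta\,dt$, where
\[
\widehat a=e^{-2h}\widetilde a+(1-e^{-2h})\kappa I,\qquad \widehat\zeta=e^{-h}\widetilde\zeta .
\]
The covariance not explained by $\widehat W$ is
\begin{equation}\label{eq:c}
c:=\widehat a-\widehat\zeta\widehat\zeta^\top=e^{-2h}\big(\widetilde\sigma\widetilde\sigma^\top+D\big)+(1-e^{-2h})\kappa I .
\end{equation}
By Jensen's inequality and \eqref{eq:band}, the matrix $\widetilde\sigma\widetilde\sigma^\top+D=\widetilde a-\widetilde\zeta\widetilde\zeta^\top$ lies between $\lambda I$ and $\Lambda I$. As $\lambda\le\kappa\le\Lambda$, the martingale $\widehat X$ satisfies \eqref{eq:band}. Moreover $c>0$, so we may define
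\[
\widehat\sigma:=(\bar\sigma^\top)^{-1}(\bar\sigma^\top c\,\bar\sigma)^{1/2},\qquad
d\widehat B:=\widehat\sigma^{-1}\big(d\widehat X-\widehat\zeta\,d\widehat W\big).
\]
Since $\widehat\sigma\widehat\sigma^\top=c$, the process $\widehat U=(\widehat W,\widehat B)$ is a Brownian motion, and $d\widehat X=\widehat\Sigma\,d\widehat U$ with $\widehat\Sigma=(\widehat\zeta,\widehat\sigma)$.

\smallskip\noindent\emph{Step 2: its cost.}
If $P,Q\ge0$ and $P+Q\le\ell^2I$, then
\[
\tr(P+Q)^{1/2}\ge\tr P^{1/2}+\frac{\tr Q}{2\ell}.
\]
Indeed, $x\mapsto\sqrt x-x/(2\ell)$ increases on $[0,\ell^2]$, and the ordered eigenvalues of $P+Q$ dominate those of $P$. We take $P=\bar\sigma^\top\widetilde\sigma\widetilde\sigma^\top\bar\sigma$, $Q=\bar\sigma^\top D\bar\sigma$ and $\ell=\sqrt\Lambda\|\bar\sigma\|$. Here $\tr P^{1/2}$ is the sum of the singular values of $\bar\sigma^\top\widetilde\sigma$, hence at least $\bar\sigma:\widetilde\sigma$, and $\tr Q\ge\|\bar\sigma^{-1}\|^{-2}\tr D$. By \eqref{eq:c},
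\[
2\,\bar\sigma:\widehat\sigma=2\tr(\bar\sigma^\top c\,\bar\sigma)^{1/2}\ge e^{-h}\big(2\,\bar\sigma:\widetilde\sigma+w\tr D\big).
\]
Put $K:=2d\alpha_+T+\EE|N_T|^2$. Since $\tr\widehat a\le e^{-h}\tr\widetilde a+2d\kappa h$, the cost of $\widehat X$ relative to $\widehat U$ satisfies
\begin{equation}\label{eq:cost}
\Jcal(\widehat X)=\EE\int_0^T\big(\tr\widehat a-2\,\bar\Sigma:\widehat\Sigma+|\bar\Sigma|^2\big)dt\le e^{-h}\big(\Jcal(M)-\Dcal\big)+Kh .
\end{equation}

\smallskip\noindent\emph{Step 3: calibration.}
Equip the martingale $R$ of Lemma~\ref{lem:restore} with an independent Brownian motion $U$. Then $R$ satisfies \eqref{eq:band} and has cost at most $K$. Using an independent coin tossed at time $0$, select $(\widehat X,\widehat U)$ with probability $e^{-Lh}$ and $(R,U)$ otherwise.

Since $M$ is calibrated, $\widehat X_0$ has the law of $S_0^h$, and $\xi\cdot\widehat X_t$ has the law of $\xi\cdot S^h_t$ for $(t,\xi)\in\Ccal$. By Lemma~\ref{lem:restore}, the mixture is a calibrated model. Hence $\Jcal^*\le\Jcal(\widehat X)+LKh$, and \eqref{eq:cost} yields
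\[
\Dcal\le\Jcal(M)-\Jcal^*+(L+1)Khe^h .
\]
As $\varepsilon^2\ge2\kappa he^h$, we may take $C_1=(L+1)K/(2\kappa)$.
\end{proof}

\begin{remark}[Symmetrization]\label{rmk:sym}
Let $M,M'$ be calibrated models on the same filtered space and with the same $U$. We write
\[
\Delta:=M-M',\qquad \delta:=\tfrac12\big(\Jcal(M)+\Jcal(M')\big)-\Jcal^* .
\]
Exchanging $M$ and $M'$ according to an independent fair coin tossed at time $0$ changes neither $|\Delta|$ nor $\langle\Delta\rangle$. After this operation both are calibrated models with cost $\Jcal^*+\delta$, and they are exchangeable given $U$. In particular, the functions $p^s$, $\widetilde\Sigma^s$ and $V$ are the same for the two models.
\end{remark}

\begin{corollary}\label{cor:two}
In the setting of Remark~\ref{rmk:sym}, for every $\varepsilon>0$,
\[
\EE\int_0^Tw_t\,\mathbf 1_{\{|\Delta_t|^2\le\varepsilon^2r_t\}}\,d\tr\langle\Delta\rangle_t\le8\big(\delta+C_1\varepsilon^2\big).
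\]
\end{corollary}

\begin{proof}
Symmetrize, and let $s=\varepsilon^2r_t$. If $|\Delta_t|^2\le s$, the function $y\mapsto\gamma_s(y-M_t)\wedge\gamma_s(y-M'_t)$ has integral at least $\PP(|G_1|>1/2)>1/2$. We integrate against it the inequality
\[
|\Sigma_t-\Sigma_t'|^2\le2|\Sigma_t-\widetilde\Sigma^s_t(y)|^2+2|\Sigma'_t-\widetilde\Sigma^s_t(y)|^2
\]
and obtain $\EE[\mathbf 1_{\{|\Delta_t|^2\le s\}}|\Sigma_t-\Sigma'_t|^2\mid W]\le8V_t(s)$. Since $d\tr\langle\Delta\rangle_t\le(|\Sigma_t-\Sigma'_t|^2+2\tr o_t+2\tr o'_t)\,dt$, the claim follows from Proposition~\ref{prop:main}.
\end{proof}

\section{Existence and uniqueness of the projection}\label{sec:existence}
The main results rest on the following statement.

\begin{theorem}[Pathwise uniqueness]\label{thm:pathwise}
Let $M,M'$ be projections on the same filtered space and with the same $U$. If $M_0=M_0'$, then $M=M'$ a.s.
\end{theorem}

For $d=1$ this is contained in the next proposition. The case $d\ge2$ is treated in Section~\ref{sec:multi}.

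\begin{proposition}\label{prop:line}
Let $d=1$, let $M,M'$ be as in Remark~\ref{rmk:sym}, and set $\theta_n:=T\wedge\inf\{t:w_t\le1/n\}$. For all $b>0$ and all $t_0\in[0,T]$ with $r_{t_0}>0$,
\begin{equation}\label{eq:line}
\EE|\Delta_{\theta_n}|\le\EE|\Delta_{t_0}|+\frac b2+4n\Big(\frac\delta b+\frac{C_1b}{r_{t_0}}\Big).
\end{equation}
If $M$ and $M'$ are projections, then $\EE|\Delta_T|\le\EE|\Delta_0|$.
\end{proposition}

\begin{proof}
Let $f(x)=(x^2+b^2)/(2b)$ for $|x|\le b$, and $f(x)=|x|$ otherwise. Then $|x|\le f(x)\le|x|+b/2$, and the It\^o--Tanaka formula gives
\[
\EE|\Delta_{\theta_n}|\le\EE|\Delta_{t_0\wedge\theta_n}|+\frac b2+\frac1{2b}\,\EE\int_{t_0\wedge\theta_n}^{\theta_n}\mathbf 1_{\{|\Delta_t|\le b\}}\,d\langle\Delta\rangle_t .
\]
On the interval of integration, $nw_t\ge1$ and $r_t\ge r_{t_0}$. Since $|\Delta|$ is a submartingale, Corollary~\ref{cor:two} with $\varepsilon^2=b^2/r_{t_0}$ yields \eqref{eq:line}. If $\delta=0$, we let $b\to0$, then $t_0\to0$, and finally $n\to\infty$. Almost surely $\theta_n=T$ for large $n$, so Fatou's lemma gives the last claim.
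\end{proof}

Granting Theorem~\ref{thm:pathwise}, we now prove the three theorems of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The martingale $S$, equipped with an independent $U$, is a calibrated model. Calibration is preserved under convergence in law, so Lemma~\ref{lem:compact} applied to a minimizing sequence produces a projection.

Next we argue as in \cite{YaWa71}. For any model, the law of $(M_0,U)$ is the product of $\mu_0$ and Wiener measure. Two projections can therefore be realized as processes $M,M'$ which share $(M_0,U)$ and are conditionally independent given this pair. If $g$ is a bounded function of $M'_{[0,t]}$, then $\EE[g\mid M_0,U]$ depends only on $(M_0,U_{[0,t]})$, because the later increments of $U$ are independent of $(M',U)_{[0,t]}$. Thus, for every bounded function $f$ of $(M,U)_{[0,t]}$,
\[
\EE[(M_T-M_t)fg]=\EE\big[(M_T-M_t)f\,\EE[g\mid M_0,U]\big]=0 .
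\]
The same argument applies to $U$ and $M'$. Hence all three processes are martingales in their joint filtration, and $U$ is a Brownian motion in it. By Theorem~\ref{thm:pathwise}, $M=M'$. Two conditionally independent variables that coincide are a function of the conditioning variable. This gives a map $\Psi$ common to all projections.

The variable $M_t=\EE[M_t\mid M_0,U]$ depends only on $(M_0,U_{[0,t]})$, which is the asserted adaptedness. The converse statement follows, since martingales in the filtration of $(M_0,U)$ remain martingales in any larger filtration in which $U$ is a Brownian motion.

Finally, $V_t(s)$ is at least the mean square error of $\EE[\Sigma_t\mid M_t,W]$, conditionally on $W$. Letting $\varepsilon\to0$ in \eqref{eq:main}, we find that $o=0$ and $\Sigma_t=\EE[\Sigma_t\mid M_t,W_{[0,t]}]$ almost everywhere. This is \eqref{eq:feedback}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
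By Proposition~\ref{prop:line}, the submartingale $\Delta^+=(|\Delta|+\Delta)/2$ has constant expectation. It is therefore a non-negative martingale, and it vanishes on $\{\Delta_0\le0\}$. This proves (i).

For (ii), take $M'=\Psi(M_0,U)$, so that $\Delta_0=0$ and $2\delta=\Jcal(M)-\Jcal^*$. We may assume $\delta>0$. Since $w$ is bounded away from zero, $\theta_n=T$ for a fixed $n$. If $\tau>0$, use \eqref{eq:line} with $t_0=0$ and $b=\sqrt\delta$. If $\tau=0$, note that $\EE|\Delta_t|\le C\sqrt t$ because $\Lambda$ is bounded. This settles the case $\sqrt\delta>T$. Otherwise, use \eqref{eq:line} with $t_0=\sqrt\delta$ and $b=\delta^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $M^k=\Psi^k(M_0,U)$ and $M=\Psi(M_0,U)$. Since $M$ is calibrated on $\Ccal_k$, the optimality of $M^k$ and the triangle inequality give
\[
\Jcal(M^k)^{1/2}\le(\Jcal^*)^{1/2}+2\|N^k_T-N_T\|_{L^2}.
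\]
By Lemma~\ref{lem:compact}, the triples $(M^k,U,M)$ are tight. Let $(X,U',X')$ be a limit point in law. The model $X$ is calibrated on $\bigcup_k\Ccal_k$, hence on $\Ccal$ by continuity of paths, and its cost is at most $\Jcal^*$. Thus $X=\Psi(X_0,U')$. Also $X'=\Psi(X_0,U')$, because the law of $(M^k_0,U,M)$ does not depend on $k$.

Consequently $M^k-M\to0$ uniformly in probability, and so $\tr\langle M^k-M\rangle_T\to0$ in probability. These brackets are bounded by $4d\int_0^T\Lambda_t\,dt$. We conclude by dominated convergence and Doob's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pathwise} for $d\ge2$}\label{sec:multi}
We symmetrize $M$ and $M'$ as in Remark~\ref{rmk:sym}, fix $n$, and set
\[
\theta:=T\wedge\inf\{t:\ w_t\le1/n\ \text{ or }\ \lambda_t\le1/n\ \text{ or }\ \Lambda_t\ge n\}.
\]
This is a stopping time of $W$. By \ref{A5}, almost surely it equals $T$ for large $n$. In this subsection, $C$ denotes constants that depend on the data and on $n$, but not on the parameters $s,\eta\in(0,1]$ used below. Proposition~\ref{prop:main} gives $o=0$. Taking $\varepsilon^2=s/\tau$ and using the monotonicity of $V$, it also gives
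\begin{equation}\label{eq:Vs}
\EE\int_0^\theta V_t(s)\,dt\le Cs .
\end{equation}

\paragraph{Idea of the proof.}
Corollary~\ref{cor:two} bounds the activity of $\Delta$ on each dyadic scale. In dimension $d\ge2$ this does not prevent a martingale from leaving the origin, and we need a bound on the sum over all scales. We first turn \eqref{eq:Vs} into an $H^1$ bound for the volatility, weighted by the conditional density $p$. Such a bound says little where $p$ is small. However, it controls the production of entropy, and this yields an $H^1$ bound for $\sqrt p$. The volatility is then a quotient of two functions in the unweighted space $H^1$, to which the usual maximal inequality applies.

\begin{lemma}[Weighted Sobolev estimate]\label{lem:sobolev}
Let $H=(\Sigma,a)$ and
\[
\mathcal E(s):=\EE\int_0^\theta\!\!\int_{\RR^d}|\nabla\widetilde H^s_t|^2\,p^s_t\,dy\,dt .
\]
There is a sequence $s_k\downarrow0$ such that $\mathcal E(s_k)\le C$.
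\end{lemma}

\begin{proof}
For $t<\theta$ we have $|\Sigma_t|^2\le dn$, so $H_t=(\Sigma_t,\Sigma_t\Sigma_t^\top)$ is a bounded Lipschitz function of $\Sigma_t$. Hence the mean square error
\[
e_t(s):=\EE\big[|H_t-\widetilde H^s_t(M_t+\sqrt sG)|^2\,\big|\,W\big]=\EE[|H_t|^2\mid W]-\int|\widetilde H^s_t|^2p^s_t\,dy
\]
is at most $CV_t(s)$. Fix $W$ and $t<\theta$. The functions $p$ and $p\widetilde H$ solve the heat equation in $(s,y)$, so $F:=|p\widetilde H|^2/p$ satisfies
\[
\partial_sF=\tfrac12\tr\nabla^2F-p\,|\nabla\widetilde H|^2 .
\]
We integrate against smooth cutoff functions $\chi(y/j)$ increasing to $1$. As $0\le F\le Cp$, the term containing $\nabla^2F$ disappears as $j\to\infty$, and
\[
e_t(s)-e_t(s')=\int_{s'}^s\!\int|\nabla\widetilde H^v_t|^2p^v_t\,dy\,dv,\qquad0<s'<s .
\]
(This is a form of the known formula for the derivative of the mean square error in a Gaussian channel; compare \cite{GuWuShVe11}.) By \eqref{eq:Vs}, $\int_0^s\mathcal E(v)\,dv\le Cs$ for all $s$, and the claim follows.
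\end{proof}

\begin{lemma}[Fisher information estimate]\label{lem:fisher}
For every $s\in(0,1]$,
\[
\EE\int_0^\theta\!\!\int_{\RR^d}|\nabla\log p^s_t|^2\,p^s_t\,dy\,dt\le C\big(1+\mathcal E(s)\big).
\]
\end{lemma}

\begin{proof}
We omit the index $s$ and write $g=\nabla\log p$. Apply It\^o's formula to $\gamma_s(y-M_t)$ and condition on $W$. The integral with respect to $B$ has conditional mean zero, and the conditioning passes inside the integral with respect to $W$. Thus, for each $y$,
\[
dp_t=\tfrac12\dv\dv(p_t\widetilde a_t)\,dt-\dv(p_t\widetilde\zeta_t)\cdot dW_t,\qquad p_0=\mu_0*\gamma_s .
\]
Let $\Phi(x):=\int_0^x(1+\log(v+\eta))\,dv$. For $t<\theta$, the functions $p$, $p\widetilde a$, $p\widetilde\zeta$ and each of their derivatives are bounded in $L^1\cap L^\infty(dy)$ by deterministic constants depending on $s$. We may therefore apply It\^o's formula to $\Phi(p_t(y))$, take expectations, integrate in $y$ and integrate by parts. This gives
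\begin{equation}\label{eq:entropy}
\EE\int\Phi(p_\theta)\,dy-\int\Phi(p_0)\,dy=\frac12\,\EE\int_0^\theta\!\!\int\frac{|\dv(p\widetilde\zeta)|^2-\nabla p\cdot\dv(p\widetilde a)}{p+\eta}\,dy\,dt .
\end{equation}
The numerator equals
\[
p^2\Big(-g^\top(\widetilde a-\widetilde\zeta\widetilde\zeta^\top)g+2\,g^\top\widetilde\zeta\,\dv\widetilde\zeta+|\dv\widetilde\zeta|^2-g\cdot\dv\widetilde a\Big).
\]
By Jensen's inequality and \eqref{eq:band}, $\widetilde a-\widetilde\zeta\widetilde\zeta^\top\ge I/n$. Since $\widetilde\zeta$ is bounded, Young's inequality shows that the numerator is at most $p^2\big(-|g|^2/(2n)+C|\nabla\widetilde H|^2\big)$.

The left-hand side of \eqref{eq:entropy} is at least $-C$. Indeed, $\int\Phi(p_0)\,dy\le C$ because $\mu_0$ has a bounded density. Moreover $\Phi(x)\ge x\log x$, and comparison with the density $e^{-\pi|y|^2}$ gives
\[
\EE\int p_\theta\log p_\theta\,dy\ge-\pi\big(\EE|M_\theta|^2+d\big)\ge-C .
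\]
We conclude that $\EE\int_0^\theta\!\int|g|^2p^2/(p+\eta)\,dy\,dt\le C(1+\mathcal E(s))$, and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pathwise} for $d\ge2$]
Let $s=s_k$, and put $u=\sqrt{p^s_t}$ and $v=u\,\widetilde\Sigma^s_t$. Let $K_t$ be the Hardy--Littlewood maximal function of $|\nabla u|+|\nabla v|$. Since $\widetilde\Sigma^s_t$ is bounded for $t<\theta$, Lemmas~\ref{lem:sobolev} and~\ref{lem:fisher} and the maximal inequality in $L^2$ give
\begin{equation}\label{eq:K}
\EE\int_0^\theta\!\!\int K_t(y)^2\,dy\,dt\le C .
\end{equation}
The pointwise Sobolev inequality (see, e.g., \cite[Lemma~A.3]{CrDe08}) states that, for $y,y'$ outside a Lebesgue null set,
\[
|u(y)-u(y')|+|v(y)-v(y')|\le C|y-y'|\big(K_t(y)+K_t(y')\big).
\]
We combine it with the identity
\[
u(y)\big(\widetilde\Sigma^s_t(y)-\widetilde\Sigma^s_t(y')\big)=v(y)-v(y')-\big(u(y)-u(y')\big)\widetilde\Sigma^s_t(y'),
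\]
labelling the two points so that $u(y)\ge u(y')$. The result is
\begin{equation}\label{eq:lusin}
\big|\widetilde\Sigma^s_t(y)-\widetilde\Sigma^s_t(y')\big|\le C|y-y'|\Big(\frac{K_t(y)}{u(y)}+\frac{K_t(y')}{u(y')}\Big).
\end{equation}

Now let $Y_t=M_t+\sqrt sG$ and $Y'_t=M'_t+\sqrt sG$, with the same $G$. Then $Y_t-Y'_t=\Delta_t$, and each of the two variables has conditional density $u^2$ given $W$. By \eqref{eq:K} and \eqref{eq:lusin},
\[
\EE\int_0^\theta\frac{|\widetilde\Sigma^s_t(Y_t)-\widetilde\Sigma^s_t(Y'_t)|^2}{\eta^2+|\Delta_t|^2}\,dt\le C .
\]
As $k\to\infty$, \eqref{eq:Vs} shows that $\widetilde\Sigma^s_t(Y_t)\to\Sigma_t$ and $\widetilde\Sigma^s_t(Y'_t)\to\Sigma'_t$ in $L^2(dt\otimes\PP)$ on $\{t<\theta\}$. The same bound therefore holds with $|\Sigma_t-\Sigma'_t|^2$ in the numerator.

Finally, $d\Delta=(\Sigma-\Sigma')\,dU$ and $\Delta_0=0$. The function $\log(1+|x|^2/\eta^2)$ has bounded gradient, and its Hessian is at most $2I/(\eta^2+|x|^2)$. By It\^o's formula,
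\[
\EE\log\Big(1+\frac{|\Delta_\theta|^2}{\eta^2}\Big)\le\EE\int_0^\theta\frac{|\Sigma_t-\Sigma'_t|^2}{\eta^2+|\Delta_t|^2}\,dt\le C .
\]
Letting $\eta\downarrow0$ gives $\Delta_\theta=0$, and letting $n\to\infty$ gives $\Delta_T=0$. Since $\Delta$ is a continuous martingale, it vanishes identically.
\end{proof}

\appendix
\section{Auxiliary results and remaining proofs}\label{app}
We first record the two published results used in Section~\ref{sec:perturbation}. The first is \cite[Theorem~3.6]{BrSh13}, applied to the updating function that keeps the current value of $X$ and the whole past of $W$.

\begin{theorem}[Brunick--Shreve]\label{thm:mimic}
Let $(X,W)$ be a continuous square-integrable martingale with bracket $\int_0^\cdot\Gamma_t\,dt$. There are a Borel function $\widehat\Gamma$ with $\widehat\Gamma(t,X_t,W_{[0,t]})=\EE[\Gamma_t\mid X_t,W_{[0,t]}]$ for a.e.\ $t$, and a continuous martingale $(\widehat X,\widehat W)$ with bracket $\int_0^\cdot\widehat\Gamma(t,\widehat X_t,\widehat W_{[0,t]})\,dt$, such that $(\widehat X_t,\widehat W_{[0,t]})$ and $(X_t,W_{[0,t]})$ have the same law for every $t$.
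\end{theorem}

The second is the superposition principle; see \cite[Theorem~2.6]{Fi08} and \cite[Theorem~2.5]{Tr16}.

\begin{theorem}[Figalli, Trevisan]\label{thm:superposition}
Let $\Gamma(t,x)\ge0$ be a bounded Borel matrix field, and let $(\nu_t)$ be a weakly continuous family of probability measures such that
\[
\int f\,d\nu_t-\int f\,d\nu_0=\frac12\int_0^t\!\!\int\Gamma(u,x):\nabla^2f(x)\,\nu_u(dx)\,du,\qquad f\in C_c^\infty(\RR^d).
\]
Then there is a continuous process $R$ with $R_t\sim\nu_t$ for all $t$, such that $R-R_0$ is a martingale with bracket $\int_0^\cdot\Gamma(t,R_t)\,dt$.
\end{theorem}

\begin{lemma}[Compactness]\label{lem:compact}
Every sequence of models $(M^k,U^k)$ has a subsequence that converges in law to a model $(M,U)$. Along this subsequence, $\Jcal(M)\le\liminf_k\Jcal(M^k)$.
\end{lemma}

\begin{proof}
The increments of $\tr\langle M^k\rangle$ are dominated by those of $d\int_0^\cdot\Lambda_t\,dt$, whose law does not depend on $k$. Hence $(M^k,U^k)$ is tight \cite[Theorem~VI.4.13]{JaSh03}. A limit $(M,U)$ is a continuous local martingale in its own filtration, and the brackets converge jointly with the processes \cite[Proposition~IX.1.17 and Corollary~VI.6.29]{JaSh03}. In particular, $U$ is a Brownian motion in this filtration.

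The processes $N$, $\int_0^\cdot\lambda_t\,dt$ and $\int_0^\cdot\Lambda_t\,dt$ are fixed measurable functions of $U^k$, whose law is fixed. So they also converge jointly, to the same functions of $U$. Condition \eqref{eq:band} is equivalent to the requirement that
\[
|\xi|^2\int_0^\cdot\Lambda_t\,dt-\langle\xi\cdot M\rangle
\qquad\text{and}\qquad
\langle\xi\cdot M-z\cdot W\rangle-|\xi|^2\int_0^\cdot\lambda_t\,dt
\]
be non-decreasing for all $\xi\in\RR^d$ and $z\in\RR^m$. This property passes to the limit. Thus $M$ is a square-integrable martingale and a model. The inequality for $\Jcal$ follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
For \ref{A3} it suffices to show that its left-hand side is at most $C(1+|x|^2/r_t)$ and that $x\cdot\nabla\varphi\ge c|x|^2/r_t-C$ for some $c>0$.

\smallskip\noindent\emph{Proof of (i).}
Write $\rho_t=\sum_ie^{-f_i}$. The $f_i$ are quadratic polynomials whose coefficients are bounded, and whose Hessians are positive definite, uniformly in $t$. Let $\omega_i=e^{-f_i}/\rho_t$. Theorem~\ref{thm:mimic} with $W=0$, applied to the corresponding mixture of Gaussian martingales, gives \ref{A2} with $A=\sum_i\omega_iA_i$. We have
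\[
\nabla\varphi=\sum_i\omega_i\nabla f_i,\qquad \nabla\omega_i=\sum_j\omega_i\omega_j(\nabla f_j-\nabla f_i).
\]
These formulas give the lower bound for $x\cdot\nabla\varphi$, and the upper bound for all terms except $|x\cdot\nabla A|^2$. For this last term, note that $x\cdot\nabla f_i=2f_i+O(1+|x|)$ and $\omega_i\omega_j\le e^{-|f_i-f_j|}$. Hence $x\cdot\nabla\omega_i=O(1+|x|)$.

\smallskip\noindent\emph{Proof of (ii).}
Let $y(t,x)=\int_0^xdz/\varsigma(t,z)$. By assumption, $\partial_ty$ is bounded together with its derivatives. Thus $y(t,S_t)$ is a Brownian motion with a drift $b\in C_b^\infty([0,T]\times\RR)$. Set $F(t,y)=\int_0^yb(t,z)\,dz$ and $k=\partial_tF+\frac12\partial_yb+\frac12b^2$. By Girsanov's theorem, $y(t,S_t)$ has density
\[
\gamma_t(y)\,e^{F(t,y)}\,\EE\exp\Big(-\int_0^tk\big(u,\tfrac ut\,y+\beta_u\big)\,du\Big),
\]
where $\beta$ is a Brownian bridge from $0$ to $0$ on $[0,t]$. The first two $y$-derivatives of $F$ and $k$ are bounded. Consequently,
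\[
\varphi_t(x)=\frac{y(t,x)^2}{2t}+g_t(x),
\]
where $g_t'$ and $g_t''$ are bounded uniformly in $t$. The ratio $y(t,x)/x$ lies between two positive constants, so
\[
x\varphi_t'\ge c\,\frac{x^2}t-C,\qquad t\big(|\varphi_t'|^2+|\varphi_t''|\big)\le C\Big(1+\frac{x^2}t\Big).
\]
The terms involving $A$ are bounded by $C(1+x^2)\le C(1+Tx^2/t)$.
\end{proof}

\end{document}
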